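# Spin-Orbit Driven Breakdown of the Bosonic Mott Insulator: Proofs of Current Order and Finite Momentum Condensation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean field theory predicts that Rashba coupling alone, with no ordinary tunneling, turns a bosonic Mott insulator on the square lattice into a finite momentum superfluid. We prove two versions of this prediction, with bounds uniform in the system size. For the Hubbard model without inter-spin interaction, every ground state at sufficiently large fixed chemical potential has long-range staggered current order. In the large-filling limit, for any inter-spin repulsion weaker than the intra-spin one, strong coupling produces Bose-Einstein condensation at the momenta $(\pm\pi/2,\pm\pi/2)$. The second proof rests on a new infrared estimate that tolerates frustration.

## I. Introduction

Rashba spin-orbit coupling (SOC) ties the spin of a particle to its direction of motion [1]. On a lattice it is a tunneling process that flips the spin and attaches a phase, so it supplies kinetic energy of its own. In cold atoms SOC is generated by light [2], and this energy can rival the on-site repulsion.

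Yan *et al.* [3] studied this regime for two-component bosons on the square lattice. Using Gutzwiller product states, they found that SOC removes the higher Mott lobes even at zero spin-independent tunneling and replaces them with finite momentum superfluids. Related phase diagrams appear in Ref. [4]. Later work added Zeeman fields and thermal fluctuations [5], and Bogoliubov corrections [6]. These treatments are approximate and do not establish that order survives quantum fluctuations at all distances. The issue matters because the hopping is frustrated, and frustrated boson ladders are known to have insulating phases that product states miss [7].

Rigorous results are scarce. The Mott state is stable at weak hopping [8]. Infrared bounds [9] give condensation for half-filled hard-core bosons [10] and unfrustrated quantum rotors [11]. They use mirrors that cut bonds and require zero flux through the plaquettes cut, which fails here. With $\pi$ flux, reflection positivity has been used to prove chiral order in the classical XY model [12]. Recent advances cover the spinless Gutzwiller functional and its derivation at large coordination number [13], the dilute hard-sphere gas [14], and the half-filled fermionic Hubbard model [15]. None treats frustrated bosons, and we know of no earlier proof of SOC-driven order in the model of Ref. [3].

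Here we give such proofs. Let $\lambda$ be the SOC strength, $U$ the repulsion and $n$ the filling per spin. The system is a Mott insulator when $\lambda n/U$ is small. When $\lambda n/U$ is large, we prove that currents order at finite filling if the two spins do not interact. We also prove that the atoms condense at finite momentum in the limit $n\to\infty$ at fixed $\lambda n/U$, with inter-spin repulsion included.

Section II sets up the model and Sec. III treats weak SOC. Section IV proves current order, Sec. V proves condensation, and Sec. VI summarizes and lists what remains open.

## II. Model and Methods

Let $\Lambda$ be the periodic $L\times L$ square lattice, with $L$ divisible by 4. With $\Psi_x=(b_{x\uparrow},b_{x\downarrow})^T$, the Hamiltonian of Ref. [3] is

$$
\begin{aligned}
H={}&-t\sum_{\langle xy\rangle}(\Psi_x^\dagger\Psi_y+\mathrm{H.c.})
+\lambda\sum_x\big(i\Psi_x^\dagger\sigma^1\Psi_{x+e_2}-i\Psi_x^\dagger\sigma^2\Psi_{x+e_1}+\mathrm{H.c.}\big)\\
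&+\sum_x\Big[\frac U2\sum_\sigma n_{x\sigma}(n_{x\sigma}-1)+U'n_{x\uparrow}n_{x\downarrow}-\mu\sum_\sigma n_{x\sigma}\Big].
\end{aligned}\tag{1}
$$

We take $t,\lambda\ge0$ and $0\le U'<U$, and call the ground state energy $E_0$. Constants $C,c>0$ depend at most on $U'/U$ and may change from line to line. Distances are in the maximum norm.

At $t=0$ the lower band is $-2\lambda(\sin^2k_1+\sin^2k_2)^{1/2}$, with minima at $(\pm\pi/2,\pm\pi/2)$. The rotation

$$\Psi_x=(-i\sigma^2)^{x_1}(i\sigma^1)^{x_2}(a_{x1},a_{x2})^T$$

turns the SOC term into $-\lambda\sum_{\nu,x,y}S_{xy}a_{x\nu}^\dagger a_{y\nu}$. Here $S_{xy}$ equals $1$ on horizontal bonds, $(-1)^{x_1}$ on vertical bonds, and zero otherwise. This is the known reduction to two species in $\pi$ flux [16]. The rotation only permutes the occupation numbers on each site, so the interaction is unchanged.

Let $S_x$ be the restriction of $S$ to the plaquette with lower left corner $x$. Since $S_x^2=2$, every complex field $z$ satisfies

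$$\langle z,(2\sqrt2-S)z\rangle=\sum_xq_x(z),\qquad q_x=\tfrac12\langle z,(\sqrt2-S_x)z\rangle\ge0,\tag{2}$$

where the last inner product runs over the four corners. We write $q(A)=\sum_{x\in A}q_x$.

The horizontal and vertical parts of $S$ anticommute. Hence $S^2=4+\sum_j(T_j^2+T_j^{-2})$, with $T_j$ the unit translations, and the eigenvalues $\pm2\sqrt2$ belong exactly to the fields of period 2. The eigenspace for $+2\sqrt2$ is spanned by $u$ and $\bar u$, where

$$(u_{00},u_{10},u_{01},u_{11})=(1,e^{i\pi/4},e^{-i\pi/4},-i).\tag{3}$$

Their restrictions span the kernel of each $q_x$. For any field we write $z^+=z$ and $z^-=\bar z$.

Next we introduce phase variables. Define $\rho$, $J$ and $\eta$ by

$$\mu=(U+U')\rho-U/2,\qquad J=\lambda\rho,\qquad\eta=(U/J)^{1/2}.$$

Let each occupation number range over all integers, so that $n_x=i\,\partial/\partial\theta_x$ on a circle. Put $z_x=e^{i\theta_x}$, $a_x=z_x\sqrt{(n_x)_+}$ and $p_x=n_x-\rho$ for each species. The physical states form an invariant subspace of this enlarged space. At $t=0$, up to a constant,

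$$H=H_R+\sum_{\langle xy\rangle,\nu}r_{xy\nu},\qquad
H_R=\sum_x\Big[\frac U2(p_{x1}^2+p_{x2}^2)+U'p_{x1}p_{x2}\Big]+J\sum_{x,\nu}q_x(z_\nu).\tag{4}$$

The remainder is $r_{xy}=-\lambda S_{xy}(a_x^\dagger a_y-\rho\bar z_xz_y)+\mathrm{H.c.}$ We have $a_x^\dagger a_y=\bar z_xz_y\sqrt{(n_x+1)_+(n_y)_+}$, and a geometric mean lies between its two arguments. Therefore

$$\|(a_x^\dagger a_y-\rho\bar z_xz_y)\varphi\|\le\|p_x\varphi\|+\|p_y\varphi\|+\|\varphi\|.\tag{5}$$

Finally, we use the ground state sum rule [17]

$$\langle O^\dagger(H-E_0)O\rangle+\langle O(H-E_0)O^\dagger\rangle=\langle[O^\dagger,[H,O]]\rangle.\tag{6}$$

Suppose the ground state is unique and has $2n\ge2$ atoms per site, and that $|\mu|\le CUn$. Let $\Delta_c$ be the sum of the energies needed to add and to remove one atom. If $O$ annihilates a normalized orbital, the double commutator consists of a constant and on-site quadratic terms. This gives

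$$\Delta_c\,\langle O^\dagger O\rangle\le C(Un+t+\lambda).\tag{7}$$

## III. Quantum Phases at Weak Spin-Orbit Coupling

We first record the insulating side, which follows from known perturbation theory. Let $n\ge1$ be an integer and $\mu_n=(U+U')n-U/2$.

**Theorem 1.** *There is $c_0>0$ with the following property. If $(t+\lambda)n$ and $|\mu-\mu_n|$ are at most $c_0(U-U')$, then $H$ has a unique ground state with a gap uniform in $L$. It has $2n$ atoms per site, and no orbital holds a fraction of the atoms larger than $C/L^2$.*

*Proof.* Yarotsky's Theorem 1 [8] concerns translation-invariant finite-range Hamiltonians $\sum_x(h_x+\phi_x)$. It assumes that $h_x$ is diagonal in a product basis, vanishes on a product vector, and is at least 1 on the orthogonal complement. If $\pm\phi_x\le\alpha(h_x+1)$, with $\alpha$ small depending only on range and dimension, the periodic ground state is unique and uniformly gapped.

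Take $h_x$ to be $2/(U-U')$ times the sum of the on-site terms of Eq. (4), with $\rho=n$, over the sites $x$, $x+e_1$, $x+e_2$. Each on-site term is at least $(U-U')(p_1^2+p_2^2)/2$. Each hopping term is bounded by the two occupation numbers involved, and these are at most $n+p^2$. The hypothesis therefore holds with $\alpha=Cc_0$.

The atom number equals its value at $\phi_x=0$ by continuity. It is constant over the stated interval of $\mu$, so $\Delta_c\ge2c_0(U-U')$. Equation (7) gives the last claim. ∎

## IV. Quantum Phases at Finite Filling

We now show that SOC alone ends this phase in the full Hamiltonian (1). Consider the staggered current of one species,

$$\mathcal K=\frac1{\sqrt2\,i\rho L^2}\sum_x(-1)^{x_1+x_2}\big(a_{x1}^\dagger a_{x+e_1,1}-\mathrm{H.c.}\big).$$

**Theorem 2.** *Let $t=U'=0$ and $0<\lambda\le U$. For every $\varepsilon>0$ there are $K$ and $L_0$, depending only on $\varepsilon$, such that every ground state obeys*

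$$\langle\mathcal K^2\rangle\ge1-\varepsilon\qquad\text{if }\ \lambda\rho\ge KU,\quad L\ge L_0.\tag{8}$$

*When Eq. (8) holds with $\varepsilon<1$, the ground state is degenerate or its gap is $O(L^{-2})$.*

Here $\rho=\mu/U+1/2$ need not be an integer. So for any $0<\lambda\le U$, however small, no unique gapped ground state exists above some chemical potential. At $\lambda=0$ the Mott lobes continue indefinitely.

The proof is a Peierls argument based on energy comparisons; Ref. [18] has an argument of this kind for gapless Ising magnets. The extra difficulty here is that erasing a domain wall leaves mismatched phases on its two sides. The species decouple, so we keep only one. A negative occupation number is conserved and blocks hopping to its site, and raising it to zero lowers the mean energy. Hence $E_0$ is also the lowest energy in the enlarged space.

### A. Domain walls

Put $\kappa_x=\sqrt2(-1)^{x_1+x_2}\,\mathrm{Im}(\bar z_xz_{x+e_1})$, so that $\kappa_x=\pm1$ for $z=u^\pm$. Let $\chi_x$ be the sign of $\kappa_x$, with $\chi_x=1$ if $\kappa_x=0$.

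On the plaquette at $x$ we have $z=\alpha u+\beta\bar u+O(q_x^{1/2})$. Since $|z|=1$ and $u^2$ takes the four values $\pm1,\pm i$, both $|\alpha|^2+|\beta|^2-1$ and $\alpha\beta$ are $O(q_x^{1/2})$. Thus $z$ is within $Cq_x^{1/2}$ of a unimodular multiple of $u^{\chi_x}$. Adjacent plaquettes share a bond, on which $u$ and $\bar u$ carry opposite nonzero currents. For neighbors $x,y$ we obtain

$$
\begin{aligned}
&(\kappa_x-\chi_x)^2\le Cq_x,\\
&q_x+q_y\ge c&&\text{if }\chi_x\ne\chi_y,\\
&|z_x/u_x^\chi-z_y/u_y^\chi|^2\le C(q_x+q_y)&&\text{if }\chi_x=\chi_y=\chi.
\end{aligned}\tag{9}
$$

### B. Repairing a phase configuration

Fix integers $\ell\ge1$ and $R\ge20\ell^2$, and a set $A\subset\Lambda$. Let $d(x)$ be the distance to $A$, and set $B=\{1\le d\le R\}$ and $X=\{d\le R+1\}$. Choose a sign $f$ that is constant on each component of $\Lambda\setminus A$, and a sign $\omega$ that is constant on each component of $A\cup B$.

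We construct a random unimodular field $z'$, equal to $z^f$ outside $A\cup B$, which lowers $q(\Lambda)$ on average by at least

$$F(z)=q(A)-\frac{C_1}R\sum_{x\in B}\big[(\kappa_x-f_x\omega_x)^2+\ell^{3/2}q_x+\ell^{-1/2}\big].\tag{10}$$

Here $C_1$ is an absolute constant.

Call $x\in B$ good if $\chi_x=f_x\omega_x$, and bad otherwise. Put $w_x=z_x^f/u_x^\omega$ at good sites and $w_x=1$ elsewhere. By Eq. (9), $|w_x-w_y|^2\le C(q_x+q_y)$ for neighbors in $B$. Pick an integer $s$ uniformly from $[2,R-\ell-2]$ and set

$$v_x=\zeta_xw_x+1-\zeta_x,\qquad\zeta_x=\min\{1,(d(x)-s)_+/\ell\}.$$

Following Hardt and Lin [19], let $\pi_o$ project the unit disc onto the circle along rays from a point $o$, chosen uniformly in $|o|\le1/2$. Then $|\pi_ov-\pi_ov'|\le C|v-v'|/|v-o|$. The left side is at most 2, and $|v-o|^{-3/2}$ is integrable in $o$. So the mean of $|\pi_ov-\pi_ov'|^2$ is at most $C|v-v'|^{3/2}$.

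Define $z'=(\pi_ov)u^\omega$ where $d\le s+\ell$, and $z'=z^f$ elsewhere. Plaquettes inside $\{d\le s\}$ now have zero energy, which gains at least $q(A)$. Plaquettes inside $\{d>s+\ell\}$ keep their energy.

The other plaquettes lie in the strip $s\le d\le s+\ell+1$. There $z'=(\pi_ov)u^\omega$ except at bad sites with $d=s+\ell+1$. Each such site costs at most $C$. Each bond of the strip costs on average at most

$$C|v_x-v_y|^{3/2}\le C\big(\ell^{1/2}|w_x-w_y|^2+\ell^{-3/2}\big).$$

A given bond lies in the strip with probability at most $C\ell/R$, and a given site has $d=s+\ell+1$ with probability at most $2/R$. Bad sites have $(\kappa_x-f_x\omega_x)^2\ge1$. Summing gives Eq. (10). Note that $F$ depends only on the phases in $X$, and $|\partial F/\partial\theta_x|\le C$.

### C. Repairing a quantum state

Let $\varphi$ be any normalized state of finite energy, and put $\mathcal D=\langle H-E_0\rangle_\varphi$. We first bound the remainders. Let $Y_j$ be the $j$-neighborhood of a set $Y$. Resetting every site of $Y_j$ to the number state $\lfloor\rho\rfloor$ gives, by the variational principle,

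$$\mathcal D\ge\frac U2\sum_{x\in Y_j}\langle p_x^2-1\rangle-4\lambda\sum_{x\in Y_{j+1}}\langle\rho+|p_x|\rangle.$$

Multiply by $2^{-j-1}$ and sum over $j\ge0$. A site at distance $d$ from $Y$ gets weight $2^{-d}$ in the first sum and at most $2^{1-d}$ in the second. As $\lambda\le U\le J$, we find

$$U\sum_{x\in Y}\langle p_x^2\rangle\le C(\mathcal D+J|Y|),\qquad
\lambda\sum_{x\in Y}\big(\|p_x\varphi\|+1\big)\le C\eta(\mathcal D+J|Y|).\tag{11}$$

The second bound uses $\|p\varphi\|\le\eta\langle p^2\rangle+1/\eta$.

Now take a smooth real bump $m$ supported in $[-b,b]$, with $\int m^2=1$ and $\int m'^2\le C/b^2$. Build a trial state in three steps.

1. Measure each phase in $X$ with the Kraus operators $m(\theta_x-\vartheta_x)$. Averaged over outcomes, this preserves the distribution of the phases and adds at most $C/b^2$ to each $\langle p_x^2\rangle$.
2. Given the outcomes, replace the state outside $A\cup B$ by the product of its reduced states on $\{f=1\}$ and $\{f=-1\}$. Complex conjugate the second factor in the number basis, which sends $\theta$ to $-\theta$. No bond joins these two sets and all terms of Eq. (4) are real, so the energy outside $A\cup B$ is unchanged.
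3. Fill $A\cup B$ with packets $m(\theta_x-\theta_x')e^{-i\lfloor\rho\rfloor\theta_x}$. Here $e^{i\theta'}=z'$ is the repaired field computed from the outcomes.

On bonds touching $A\cup B$, the potential energy is within $CJb$ of its classical value, both before and after these steps. The remainders touching $X$ are bounded before and after by Eqs. (5) and (11), up to $CU/b$ each. The other remainders do not change. The trial energy is at least $E_0$, so the choice $b=\eta^{2/3}$ gives

$$J\langle F\rangle_\varphi\le C\mathcal D+C\eta^{2/3}J|X|.\tag{12}$$

We convert this into a tail bound by Herbst's exponential tilting argument, which Ref. [15] also applies to ground states. Let $\psi$ be a ground state, and take $\varphi\propto e^{\beta F}\psi$ with $0\le\beta\le1$. The eigenvalue equation gives

$$\mathcal D=\mathrm{Re}\,\langle H-e^{\beta F}He^{-\beta F}\rangle_\varphi .$$

The $p^2$ terms contribute $\frac U2\beta^2\langle|\nabla F|^2\rangle\le CU|X|$. For a remainder $r_{xy}$ touching $X$, subtract from $F$ its value at $\theta_x=\theta_y=0$, which commutes with $r_{xy}$. The difference is bounded and has bounded derivatives, so Eqs. (5) and (11) apply. Thus $\mathcal D\le C\eta(\mathcal D+J|X|)$, and $\mathcal D\le C\eta J|X|$ for small $\eta$.

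Insert this in Eq. (12) and integrate $\partial_\beta\ln\|e^{\beta F}\psi\|^2=2\langle F\rangle_\varphi$. The result is

$$\langle e^{2F}\rangle_\psi\le\exp\big(C\eta^{2/3}|X|\big).\tag{13}$$

Taking $A=\Lambda$ and $\varphi=\psi$ in Eq. (12) also gives $\langle q(\Lambda)\rangle_\psi\le C\eta^{2/3}L^2$.

### D. Counting contours

Sample the phases from $|\psi|^2$. A wall is a connected component of the dual bonds across which $\chi$ changes. Fix a small $\delta>0$. Call a wall short if its diameter is below $\delta R$, and long otherwise.

A short wall bounds a set whose area is at most $C\delta R$ times its length. Flipping $\chi$ on each such set gives a field $\tilde\chi$ that has only the long walls.

Divide $\Lambda$ into a grid of blocks with sides between $R$ and $2R$. Mark each block containing a site adjacent to a long wall, and link marked blocks within distance $6R$ into clusters. Call a cluster narrow if its diameter is below $L/4$, and wide otherwise. A contour $\Gamma$ is either one narrow cluster or the union of all wide ones.

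The long walls of a narrow cluster lie in a square and bound a subset of it, which we call the interior. All long walls together bound $\{\tilde\chi=1\}$, so those of the wide clusters also bound a set. In either case there is a sign $f$ that changes exactly across the long walls of $\Gamma$. Then $\omega=f\tilde\chi$ is locally constant within distance $5R$ of $\Gamma$. If $\Gamma$ has $k$ blocks, there are at most $2^{5k}$ possibilities for $f$ outside $\Gamma$ and $\omega$ in this neighborhood.

Let $A_j$ be the $2jR$-neighborhood of $\Gamma$, for $j=0,1,2$. Let $F_j$ be the function (10) for $A_j$, with $\ell=\lceil\delta^{-4}\rceil$ for $j=0,1$ and $\ell=1$ for $j=2$. We claim that some $F_j$ exceeds $\delta^2Rk$.

Suppose not. For $j=0,1$, Eq. (9) and the area bound for short walls give $\sum_{B}(\kappa_x-\tilde\chi_x)^2\le C\delta R\,q(A_{j+1})$. Also $|B|\le CR^2k$. Therefore

$$q(A_j)\le C\delta\,q(A_{j+1})+C\delta^2Rk\quad(j=0,1),\qquad q(A_2)\le CRk.$$

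It follows that $q(\Gamma)\le C\delta^2Rk$. But every marked block has at least $c\delta R$ bonds of a long wall within distance $R$, so Eq. (9) gives $q(\Gamma)\ge c\delta Rk$. This is a contradiction for a small absolute $\delta$, which we now fix.

By Eq. (13), a given set of $k$ blocks is a contour with probability at most $3\cdot2^{5k}e^{-\delta^2Rk}$, provided $C\eta^{2/3}R\le\delta^2$. At most $C^k$ narrow clusters of $k$ blocks can have a given site in their interior. There are also at most $C^k$ unions of wide clusters with $k$ blocks in all. Indeed, each wide cluster has at least $cL/R$ blocks, which absorbs the $(L/R)^2$ choices of its position.

Choose $R$ so large that the sums of these probabilities are below $\varepsilon'$. If there is no wide cluster, $\tilde\chi$ takes a single value $\chi_*$ outside all interiors; otherwise put $\chi_*=1$. Using Eq. (9) and the bound on $\langle q(\Lambda)\rangle$, we get

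$$L^{-2}\sum_x\langle|\kappa_x-\chi_*|\rangle\le C\big(\varepsilon'+R\eta^{2/3}+\eta^{1/3}\big).$$

Equations (5) and (11), with $\rho\ge\eta^{-2}$, give $\|(\mathcal K-L^{-2}\sum_x\kappa_x)\psi\|\le C\eta$. Taking first $\varepsilon'$ and then $\eta$ small proves Eq. (8).

If the ground state is unique, it is real in the number basis, so $\mathcal K\psi$ is orthogonal to $\psi$. The operator $[\mathcal K,[H,\mathcal K]]$ is $L^{-4}$ times a sum of $O(L^2)$ local polynomials of degree at most four. By Eq. (11) its mean is $O(L^{-2})$ at fixed couplings, and Eq. (6) bounds the gap. ∎

## V. Quantum Phases in the Large-Filling Limit

Current order does not by itself imply phase coherence [7]. We now prove coherence in the limit $n\to\infty$ at fixed $J=\lambda n$. This is the Josephson array limit [20]. It retains quantum fluctuations at all length scales, and by Theorem 1 it is insulating for small $J/U$.

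**Theorem 3.** *Let $t=0$, $0\le U'<U$, $\mu=\mu_n$ and $\lambda=J/n$, with $J\ge U$. For each $L$ and all large $n$, the ground state is unique and has $2nL^2$ atoms. The fraction $f_k$ of atoms in the lower band state at each of the four momenta $k=(\pm\pi/2,\pm\pi/2)$ obeys*

$$\lim_{n\to\infty}f_k\ \ge\ \frac14-C\Big(\frac UJ\Big)^{1/6},\tag{14}$$

*with $C$ independent of $L$. For large $J/U$, also $\limsup_{n\to\infty}\Delta_c\le CU/L^2$.*

### A. The limiting ground state

Here $\rho=n$ and $\lambda\to0$. By Eq. (5), $H$ converges to $H_R$ in the norm resolvent sense at fixed $L$. The operator $H_R$ is a Schrödinger operator on a torus, so its ground state $\psi$ is unique, positive and has $\sum p=0$. For large $n$ the ground state of $H$ is therefore unique and converges to $\psi$ in the energy norm. It lies in the physical subspace and has $2nL^2$ atoms, because that sector is invariant and its weight in $\psi$ tends to one. Moreover $\langle a_x^\dagger a_y\rangle/n\to\langle\bar z_xz_y\rangle_\psi$.

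Choose units with $UJ=1$, so that $U=\eta\le1$ and $J=1/\eta$. On the time interval $[-T_0,T_0]$, give each site an independent two-component Brownian phase, with uniform starting point and covariance $\left(\begin{smallmatrix}U&U'\\U'&U\end{smallmatrix}\right)$ per unit time. Weight the paths by $e^{-W}$, where

$$W=-2J\int d\tau\sum_{\langle xy\rangle,\nu}S_{xy}\cos(\theta_{x\nu}-\theta_{y\nu}).$$

As $T_0\to\infty$ this probability measure converges, in total variation on every fixed time window, to the stationary reversible diffusion with one-time density $\psi^2$. We write $\mathbb E$ for path averages and $\|\cdot\|_p$ for the corresponding norms. From now on $\theta$ and $z$ refer to species 1.

The limiting process satisfies

$$\mathbb E\Big|\sum_xv_x[z_x(\tau)-z_x(0)]\Big|^2\le U\tau\sum_x|v_x|^2,\qquad
\|\theta_x(\tau)-\theta_x(0)\|_4\le C(U\tau)^{1/2}.\tag{15}$$

For the first bound put $O=\sum v_xz_x$. The left side is at most $2\tau\langle O\psi,(H_R-E_0)O\psi\rangle=U\tau\sum|v_x|^2$. For the second, write the increment as a Brownian increment plus a drift integral, and do the same for the reversed path. On subtraction the drifts cancel, leaving half the difference of two Brownian increments [21].

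### B. An infrared estimate from mirrors through sites

The weight is symmetric under $x_1\to-x_1$, whose fixed columns are $0$ and $L/2$. Write $W=W_++W_-$ for the two halves, sharing the bonds inside the fixed columns equally. Given the paths on those columns, the two halves are independent and identically distributed. This property survives the frustration.

Choose $\ell$ rows of equal parity. Divide a time window $[0,T]$ into intervals of length $h\le1$. A cell $\alpha$ consists of one of these rows, $y$, and one interval, starting at $\tau_\alpha$. There are $N_c=\ell T/h$ cells. Let $g_\alpha=\sqrt2\sin[2\pi(\tau-\tau_\alpha)/h]$ on the interval and zero elsewhere, so that

$$\int g_\alpha=\int g_\alpha^3=0,\qquad\int g_\alpha^2=h.$$

Define the column averages $M_j=(N_ch)^{-1}\sum_\alpha\int g_\alpha^2\,z_{(j,y)}\,d\tau$. The central estimate is

$$\mathbb E|M_1-M_{-1}|^2\le C\Big(\frac1{\ell Th^3}+h^4+\eta^2h^2\Big).\tag{16}$$

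To prove it we split $z_{(\pm1,y)}$ into parts perpendicular and parallel to $z_{(0,y)}$. A shift of the middle phase probes the first part. A rapid oscillation of that phase shortens the time average of $z_{(0,y)}$, and so probes the second.

Put $\phi_\pm=\theta_{(\pm1,y)}-\theta_{(0,y)}$. Let $\Theta_\alpha=h^{-1}\int g_\alpha^2\theta_{(0,y)}$, using a continuous lift of the phase, and let $X_\alpha=e^{i\Theta_\alpha}$. Then

$$z_{(\pm1,y)}-X_\alpha e^{i\phi_\pm}=iz_{(\pm1,y)}(\theta_{(0,y)}-\Theta_\alpha)+O(|\theta_{(0,y)}-\Theta_\alpha|^2).$$

Integrate against $g_\alpha^2$. Since $\int g_\alpha^2(\theta_{(0,y)}-\Theta_\alpha)=0$, we may subtract from $z_{(\pm1,y)}$ its value at $\tau_\alpha$ in the first term on the right. Equation (15) and Hölder's inequality then give

$$\Big\|M_{\pm1}-\frac1{N_ch}\sum_\alpha X_\alpha\int g_\alpha^2(\cos\phi_\pm+i\sin\phi_\pm)\Big\|_2\le C\eta h.\tag{17}$$

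The integrations by parts below are done at finite $T_0$. The resulting inequalities involve only bounded functions of the paths in $[0,T]$. We let $T_0\to\infty$ in them before applying Eq. (15).

*The sine terms.* Let $D_\alpha$ be the derivative along the shift of $\theta_{(0,y)}$ by $g_\alpha^2$. By Gaussian integration by parts, its adjoint in the path measure is $D_\alpha^*=\xi_\alpha+D_\alpha W-D_\alpha$. The variable $\xi_\alpha$ depends only on column 0, and $D_\alpha\xi_\alpha\le C/(Uh)$.

Distinct cells have disjoint time intervals or non-adjacent sites. Hence $D_\alpha\xi_\beta$, $D_\alpha D_\beta W$ and $D_\alpha X_\beta$ vanish for $\alpha\ne\beta$.

The variables $O_\pm=\sum_\alpha X_\alpha D_\alpha W_\pm$ are conditionally independent and identically distributed. So $\mathbb E|O_+-O_-|^2$ equals the mean conditional variance of $O_++O_-$. This sum differs from $\sum_\alpha D_\alpha^*X_\alpha$ by a function of column 0. Commuting $D$ past $D^*$ gives

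$$\mathbb E|O_+-O_-|^2\le\mathbb E\Big|\sum_\alpha D_\alpha^*X_\alpha\Big|^2
=\sum_\alpha\mathbb E\big[D_\alpha\xi_\alpha+D_\alpha^2W+|D_\alpha X_\alpha|^2\big]\le\frac{CN_c}{\eta h}.$$

On the other hand, $O_+-O_-=-2J\sum_\alpha X_\alpha\int g_\alpha^2(\sin\phi_+-\sin\phi_-)$. After division by $(2JN_ch)^2$, the sine terms contribute at most $C\eta/(N_ch^3)$. This is within the first term of Eq. (16).

*The cosine terms.* Let $\partial_\alpha$ be the derivative along the shift of $\theta_{(0,y)}$ by $g_\alpha$. Because $\int g_\alpha^3=0$, every $\partial_\alpha$ annihilates every $X_\beta$. Take either $c_\alpha=\mathrm{Re}X_\alpha$ for all $\alpha$, or $c_\alpha=\mathrm{Im}X_\alpha$ for all $\alpha$. Define

$$\mathcal A=\sum_\alpha c_\alpha\partial_\alpha^2,\qquad
Y_\pm=e^{W_\pm}\mathcal Ae^{-W_\pm}=\sum_\alpha c_\alpha\big[(\partial_\alpha W_\pm)^2-\partial_\alpha^2W_\pm\big].$$

Write $w_j=\partial_\alpha^jW_+$, so that $|w_j|\le CJh$ for $1\le j\le4$. Since $\int g_\alpha=0$, Eq. (15) gives the stronger bound $\|w_1\|_4\le CJh(Uh)^{1/2}$. Mixed derivatives of $W_+$ vanish, so

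$$e^{W_+}\mathcal A^2e^{-W_+}=Y_+^2+\sum_\alpha c_\alpha^2\big(2w_2^2+4w_1w_3-w_4-4w_1^2w_2\big).\tag{18}$$

The mean of the last sum has modulus at most $CN_c[Jh+(Jh)^2+(Jh)^3Uh]\le CN_c/(\eta h)^2$.

Let $\Phi$ be the integral of $e^{-W_+}$ over the interior of the right half. Normalize it in $L^2$ of the free Brownian measure on the fixed columns. Then $\mathbb E\,Y_+Y_-=\|\mathcal A\Phi\|^2$, and the mean of the left side of Eq. (18) is $\langle\Phi,\mathcal A^2\Phi\rangle$.

In this Gaussian space the $\partial_\alpha$ are annihilation operators. They obey $[\partial_\alpha,\partial_\beta^*]=\gamma\delta_{\alpha\beta}$ with $\gamma\le C/(Uh)$, and the $c_\alpha$ commute with them and their adjoints. By the Cauchy-Schwarz inequality,

$$
\begin{aligned}
\langle\Phi,\mathcal A^2\Phi\rangle-\|\mathcal A\Phi\|^2
&\le\tfrac12\big(\|\mathcal A^*\Phi\|^2-\|\mathcal A\Phi\|^2\big)\\
&=\sum_\alpha\big(\gamma^2\|c_\alpha\Phi\|^2+2\gamma\|c_\alpha\partial_\alpha\Phi\|^2\big)\le\frac{CN_c}{(\eta h)^2}.
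\end{aligned}\tag{19}
$$

The last step uses $\|\partial_\alpha\Phi\|^2\le\mathbb Ew_1^2$. Combining Eqs. (18) and (19),

$$\mathbb E(Y_+-Y_-)^2=2\big(\mathbb EY_+^2-\mathbb EY_+Y_-\big)\le CN_c/(\eta h)^2.$$

Now $Y_+-Y_-$ equals $-2J\sum_\alpha c_\alpha\int g_\alpha^2(\cos\phi_+-\cos\phi_-)$ plus the terms $(\partial_\alpha W_\pm)^2$. The latter have total $L^2$ norm at most $CN_c(Jh)^2Uh$. After division by $2JN_ch$, the cosine terms have mean square at most $C/(N_ch^4)+Ch^4$. Together with Eq. (17) and the sine bound, this proves Eq. (16).

### C. Coherence at all distances

Translation by $e_1$ followed by $z_x\to(-1)^{x_2}z_x$ is a symmetry. Our rows have equal parity, so $G(r)=\mathrm{Re}\,\mathbb E\,\overline{M_j}M_{j+2r}$ does not depend on $j$. For $1\le r<L/2$, conditional independence of the two halves gives

$$G(r+1)-2G(r)+G(r-1)=\mathbb E\,\overline{(M_{-r-1}-M_{-r+1})}\,(M_{r+1}-M_{r-1})\ge0.$$

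Thus $G$ is convex, and

$$\mathbb E|M_{j+2r}-M_j|^2\le r\,\mathbb E|M_1-M_{-1}|^2.\tag{20}$$

The symmetry $z_{(x_1,x_2)}\to(-1)^{x_1x_2}z_{(x_2,x_1)}$ gives the same estimates in the other direction.

For $\ell\le L/2$ define the equal-time averages $Z_\ell(x)=\ell^{-2}\sum_{0\le i,j<\ell}z_{x+2(i,j)}(0)$. Choose

$$\epsilon_\ell=\eta^{1/3}\ell^{-1/8},\qquad h=\eta^{1/9}\ell^{-7/12},$$

and let $T$ be a multiple of $h$ between $\epsilon_\ell\ell^2/\eta$ and twice that value.

By Eq. (15), averaging $Z_\ell$ over $[0,T]$ with the weights $g_\alpha^2$ changes it by at most $UT/\ell^2\le2\epsilon_\ell$ in mean square. The time average is a mean of $\ell$ column averages $M_j$. For $0\le r\le2\ell$, Eqs. (16) and (20) therefore give

$$\mathbb E|Z_\ell(x+2re_j)-Z_\ell(x)|^2\le C\Big(\epsilon_\ell+\frac1{Th^3}+\ell h^4+\ell\eta^2h^2\Big)\le C\epsilon_\ell.\tag{21}$$

Indeed, the last three terms are at most $\epsilon_\ell$, $\eta^{4/9}\ell^{-4/3}$ and $\eta^{20/9}\ell^{-1/6}$.

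Since $Z_{2\ell}$ is the mean of four translates of $Z_\ell$, we have $\|Z_{2\ell}-Z_\ell\|_2\le C\epsilon_\ell^{1/2}$. These bounds are summable over $\ell=1,2,4,\dots$. At the largest such $\ell\le L/2$, Eq. (21) covers every translation by $2\mathbb Z^2$. Hence, uniformly in $L$,

$$\langle|z_x-z_y|^2\rangle_\psi\le C\eta^{1/3}\qquad\text{for all }x-y\in2\mathbb Z^2.\tag{22}$$

This is off-diagonal long-range order. The same bound holds for species 2.

### D. The momentum distribution

By Eq. (22), all but a fraction $C\eta^{1/3}$ of the mean weight of $z$ lies in the fields of period 2. A product of packets of width $\eta^{1/2}$ centered on $u$ has energy at most $C\eta JL^2$. Hence $\langle q(\Lambda)\rangle\le C\eta L^2$, and by Eq. (2) the eigenspace $S=-2\sqrt2$ carries a fraction at most $C\eta$.

The span of $u$ and $\bar u$, taken for both species, therefore holds a fraction at least $1-C\eta^{1/3}$ of the atoms. In the original variables this space is spanned by the four lowest Bloch states. A quarter turn of the lattice and the spin about the normal axis permutes these states and preserves the unique ground state. Their occupations are thus equal, which proves Eq. (14). Equation (7), applied to one of them, gives the bound on $\Delta_c$. ∎

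The four Bloch states have their spins in the lattice plane, and the upper band is nearly empty. The spin-dependent momentum distribution proposed as a probe in Ref. [3] therefore has four Bragg peaks. At each of them, $|\langle b_{k\uparrow}^\dagger b_{k\downarrow}\rangle|$ divided by the atom number is at least $\frac18-C(U/J)^{1/6}$ in the limit.

## VI. Summary

We have proved that Rashba coupling alone drives lattice bosons out of the featureless Mott insulator, with bounds uniform in the system size. For $U'=0$ and $\lambda\le U$, the full Hubbard model has long-range current order at every sufficiently large chemical potential. In the large-filling limit, for all $0\le U'<U$, the condensate fraction goes from $O(L^{-2})$ at small $\lambda n/U$ to at least $1-C(U/\lambda n)^{1/6}$ at large $\lambda n/U$. The condensate has finite momentum and the charge gap closes.

Parts of the mean field picture remain unproved. Theorem 3 takes $n\to\infty$ before $L\to\infty$, so at fixed filling we have not excluded an insulator with ordered currents. Theorems 2 and 3 require $t=0$. The constants are not optimized, and the bounds do not decide whether currents and condensate appear at the same coupling.
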